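\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathbb T}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{{\bf POLYNOMIAL POISSON STRUCTURES AND THE UNDECIDABILITY OF INTEGRABILITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small It is proved that no algorithm decides whether a polynomial Poisson structure is integrable by a symplectic groupoid. This holds for homogeneous structures on $\R^{13}$, for their germs at the origin and for structures of bounded degree. Similar results are obtained on a fixed closed manifold, for Lie algebroids and for Jacobi structures on a sphere.}
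\end{abstract}

\section{Introduction}

A Poisson manifold is called integrable when it is the space of units of a symplectic groupoid, that is, of a Lie groupoid carrying a multiplicative symplectic form (see \cite{CDW}). This notion, due to Karasev \cite{Ka} and Weinstein \cite{We}, is the nonlinear version of the passage from a Lie algebra to a Lie group. Indeed, the dual of the Lie algebra of a Lie group $G$ is integrated by $T^\ast G$, so that every linear Poisson structure is integrable by Lie's third theorem. For nonlinear structures this theorem fails. Almeida and Molino \cite{AM} found the first Lie algebroid which comes from no Lie groupoid, and Weinstein \cite{We} gave a non-integrable Poisson manifold.

In \cite{MX}, Mackenzie and Xu showed that a Poisson manifold is integrable as soon as its cotangent Lie algebroid is. The obstructions were then identified by Crainic and Fernandes \cite{CF1,CF2}: certain monodromy groups, which measure the transverse variation of the symplectic area of spheres in the leaves, must be locally uniformly discrete (see \cite{Bu} for a recent survey). There is a parallel theory for Jacobi manifolds, in which contact groupoids \cite{KS} replace symplectic groupoids, and Crainic and Zhu \cite{CZ} reduced it to the theory of homogeneous Poisson structures. The monodromy groups can be computed in many examples. It is therefore natural to ask whether the criterion is effective:

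\begin{quote}
{\it Given the brackets $\{x_i,x_j\}$ of a Poisson structure on $\R^n$ as polynomials with integer coefficients, can one decide whether it is integrable, at least near the origin?}
\end{quote}

On the other hand, the word problem for finitely presented groups is unsolvable \cite{Bo,No} and, since the work of Markov \cite{Ma}, this has been used to show that many properties of triangulated spaces are undecidable. Such results do not answer the question above, since in it the space is $\R^n$. The group has to be hidden in a symplectic leaf, the Jacobi identity has to hold on the whole space and the remaining leaves, whose topology we do not control, must not create obstructions of their own. We are not aware of any previous treatment of the question.

We will show that the answer is negative. Our first result is the following:

$\bullet$ {\it From a Turing machine one can compute a homogeneous polynomial Poisson structure on $\R^{13}$, with integer coefficients, which is integrable if the machine runs forever and which is not integrable on any neighborhood of the origin if the machine halts (see Theorem \ref{homog}).}

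The degree of this structure depends on the machine. If the dimension is allowed to vary, the degree can be bounded instead. Moreover, the non-compactness of $\R^n$ plays no role:

$\bullet$ {\it Integrability is undecidable for polynomial Poisson structures of degree at most $17$, and for real algebraic Poisson structures on the closed manifold $\T^5\times\RP^6$ (see Theorems \ref{grado} and \ref{cerrada}).}

Finally, the structures on $\R^{13}$ are fiberwise linear as well as homogeneous, and this gives the other two versions of the integration problem:

$\bullet$ {\it No algorithm decides whether a polynomial Lie algebroid of rank $7$ over $\R^6$ comes from a Lie groupoid, or whether a polynomial Jacobi structure on the sphere $S^{12}$ comes from a contact groupoid (see Corollaries \ref{algebroide} and \ref{jacobi}).}

All the examples come from a single construction. The leaves of positive dimension are cotangent bundles with a magnetic term, as in \cite{St}, and the monodromy is given by the spherical periods of a closed $2$-form, as in \cite{AM}. We rescale the charge by a conformal factor, so that only the leaves which approach a prescribed set can obstruct integrability.

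Section 2 contains the known results that we use. The construction and its monodromy groups are the subject of Section 3. In Section 4, we encode a Turing machine by four polynomials in five variables and, in Section 5, we combine these two steps to prove the results stated above.

{\bf Notation:} Manifolds are Hausdorff and smooth, but, as usual, the space of arrows of a Lie groupoid is not required to be Hausdorff. We write $|\cdot|$ for the Euclidean norm, $\T^d=(\R/2\pi\Z)^d$ and ${\cal L}$ for the Lie derivative. The degree of a map $v:S^2\to\R^3\setminus\{0\}$ is that of $v/|v|$. We fix an effective enumeration ${\cal M}_1,{\cal M}_2,\ldots$ of the Turing machines, which are always started on the empty tape.

\section{Poisson structures, monodromy groups and the word problem}

\subsection{Monodromy groups}

Let $(Q,\pi)$ be a Poisson manifold. The {\em monodromy group} at $w\in Q$ is an additive subgroup ${\cal N}_w$ of the conormal space at $w$ to the symplectic leaf $L$ through $w$. It depends only on the restriction of the cotangent Lie algebroid to $L$, and it is zero when $L$ is a point (see \cite{CF1,CF2}).

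Suppose that $L$ lies in an open union of leaves on which $\pi$ has constant rank, and let $\gamma$ be a sphere in $L$ based at $w$. If $\gamma_\epsilon$ is a smooth family of spheres, each contained in a leaf, with $\gamma_0=\gamma$ and base points $w_\epsilon$, then
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\big(\mbox{symplectic area of }\gamma_\epsilon\big)=\Big\langle A'(\gamma),\frac{d}{d\epsilon}\Big|_{\epsilon=0}w_\epsilon\Big\rangle
\]
for a conormal vector $A'(\gamma)\in T^\ast_wQ$ which depends only on the homotopy class of $\gamma$. In this situation (see \cite[Section 5]{CF2}),
\begin{equation}\label{variacion}
{\cal N}_w=\{A'(\gamma)\;:\;[\gamma]\in\pi_2(L,w)\}.
\end{equation}

\begin{theorem}{\rm\cite{CF1,CF2}}\label{CF}
A Poisson manifold $(Q,\pi)$ is integrable if and only if no sequence of non-zero covectors $\nu_j\in{\cal N}_{w_j}$ converges in $T^\ast Q$ to a point of the zero section.
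\end{theorem}

By restriction of the groupoid, an open subset of an integrable Poisson manifold is integrable.

\subsection{Lie algebroids and Jacobi structures}\label{otros}

Lie algebroid structures on a vector bundle $A\to M$ correspond to fiberwise linear Poisson structures on $A^\ast$. Moreover, $A$ is integrable if and only if the Poisson manifold $A^\ast$ is. In fact, if $G$ integrates $A$ then $T^\ast G$ integrates $A^\ast$ (see \cite{CDW}). Conversely, $A$ is the conormal bundle of the zero section of $A^\ast$, which is a Lie subalgebroid of $T^\ast A^\ast$, and a Lie subalgebroid of an integrable Lie algebroid is integrable (see \cite{MM}).

Next, let $\Lambda$ be a $2$-vector and $E$ be a vector field on a manifold $S$. The pair $(\Lambda,E)$ is a {\em Jacobi structure} precisely when
\begin{equation}\label{poissonizacion}
e^{-\tau}\Big(\Lambda+\frac{\partial}{\partial\tau}\wedge E\Big)
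\end{equation}
is a Poisson structure on $S\times\R$, its {\em Poissonization}. Every Poisson structure $\pi$ on $S\times\R$ with ${\cal L}_{\partial/\partial\tau}\pi=-\pi$ is of this form (see \cite{Li}).

\begin{theorem}{\rm\cite{CZ}}\label{CZ}
A Jacobi manifold is the base of a contact groupoid if and only if its Poissonization is an integrable Poisson manifold.
\end{theorem}

\subsection{The word problem}

We will use the Novikov--Boone theorem in the following form (see \cite[Chapter 12]{Ro}).

\begin{theorem}{\rm\cite{Bo,No}}\label{NB}
There are a finitely presented group $\Gamma$ and a computable sequence of words $w_k$ in its generators such that $w_k=1$ in $\Gamma$ if and only if ${\cal M}_k$ halts.
\end{theorem}

\begin{remark}\label{orden}
{\rm We may, and will, assume that $w_k$ has infinite order when ${\cal M}_k$ does not halt. To arrange this, replace $\Gamma$ by the free product $\Gamma\ast\langle a\rangle$ with an infinite cyclic group and $w_k$ by $w_kaw_k^{-1}a^{-1}$. If $w_k\neq1$, the new word is cyclically reduced of length four.}
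\end{remark}

\section{A family of Poisson structures}

\subsection{Definition and symplectic leaves}

Throughout this Section, $M$ is a manifold and $\xi_1,\ldots,\xi_d$ are commuting vector fields on $M$ which are linearly independent at every point. We also fix smooth maps
\[
t:M\to[0,\infty),\qquad g:M\to\R,\qquad u:M\to\R^3,
\]
and we put
\[
f=t\,g\,|u|^2,\qquad \Omega=\{y\in M\;:\;f(y)\neq0\}.
\]
The vector fields $\xi_i$ span a foliation ${\cal F}$ of $M$. For $1\leq i,j\leq d$, consider the functions
\begin{equation}\label{abc}
\begin{array}{rcl}
a_i&=&f\,\big(g\,|u|^2\,\xi_i(t)-3\,t\,|u|^2\,\xi_i(g)-3\,t\,g\,u\cdot\xi_i(u)\big),\\[4pt]
b_i&=&2f\,\xi_i(f),\\[4pt]
c_{ij}&=&f\,t^4\det\big(u,\xi_i(u),\xi_j(u)\big).
\end{array}
\end{equation}

\begin{definition}\label{def}
Let $(p_1,\ldots,p_d,z)$ be the coordinates on $\R^{d+1}$. The $2$-vector {\em associated with} $(t,g,u)$ is the $2$-vector $\pi$ on $M\times\R^{d+1}$ whose bracket satisfies
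\begin{equation}\label{corchete}
\begin{array}{ll}
\{\varphi,\psi\}=\{z,\varphi\}=0,\qquad&\{p_i,\varphi\}=f^2\,\xi_i(\varphi),\\[4pt]
\{p_i,z\}=-a_iz,&\{p_i,p_j\}=b_ip_j-b_jp_i+c_{ij}z,
\end{array}
\end{equation}
for $\varphi,\psi\in C^\infty(M,\R)$.
\end{definition}

On the open set $\Omega$, we introduce the nowhere vanishing function
\begin{equation}\label{s}
s=\frac{t}{g^3|u|^3}
\end{equation}
and the closed $2$-form $\omega$ obtained by pulling back the area form of the unit sphere by $u/|u|$. Thus,
\begin{equation}\label{omega}
\omega(\xi_i,\xi_j)=\frac{\det(u,\xi_i(u),\xi_j(u))}{|u|^3},\qquad\int_{S^2}\gamma^\ast\omega=4\pi\deg(u\circ\gamma),
\end{equation}
for every smooth map $\gamma:S^2\to\Omega$.

\begin{proposition}\label{poisson}
Let $\pi$ be the $2$-vector associated with $(t,g,u)$. Then:
\begin{itemize}
\item[{\it i)}] $\pi$ is a Poisson structure, linear on the fibers of $M\times\R^{d+1}\to M$, and it vanishes at the points over $M\setminus\Omega$.
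\item[{\it ii)}] On $\Omega\times\R^{d+1}$, put $P_i=p_i/f^2$ and $Z=sz$. In these fiber coordinates, the symplectic leaves are the sets $C\times\R^d\times\{Z\}$, where $C$ is a leaf of ${\cal F}_{|\Omega}$. Up to a universal sign, the symplectic form of such a leaf is the sum of $Z\omega$ and an exact form.
\item[{\it iii)}] $\pi$ extends to a Poisson structure $\bar\pi$ on $M\times\RP^{d+1}$ which vanishes at infinity. The vector field $\partial/\partial z$ also extends smoothly.
\end{itemize}
\end{proposition}

\pf On $\Omega$, it follows from (\ref{abc}), (\ref{s}) and (\ref{omega}) that
\[
a_i=f^2\,\frac{\xi_i(s)}{s},\qquad b_i=\xi_i(f^2),\qquad c_{ij}=f^4\,s\,\omega(\xi_i,\xi_j).
\]
The first relation gives $\{p_i,Z\}=f^2\xi_i(s)z-a_isz=0$. The second one gives $\{p_i,f^{-2}\}=-b_if^{-2}$ and, consequently,
\[
\{P_i,P_j\}=f^{-4}\big(\{p_i,p_j\}-b_ip_j+b_jp_i\big)=f^{-4}c_{ij}z.
\]
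Therefore, $Z$ is a Casimir function on $\Omega\times\R^{d+1}$ and
\begin{equation}\label{magnetico}
\{\varphi,\psi\}=0,\qquad\{P_i,\varphi\}=\xi_i(\varphi),\qquad\{P_i,P_j\}=Z\,\omega(\xi_i,\xi_j).
\end{equation}
Let $\theta_1,\ldots,\theta_d$ be the $1$-forms on a leaf $C$ which are dual to the $\xi_i$. They are closed, because the $\xi_i$ commute. By (\ref{magnetico}), $\pi$ is tangent to $C\times\R^d\times\{Z\}$, and there it is, up to sign, the inverse of the closed non-degenerate $2$-form
\[
\sum_i\theta_i\wedge dP_i+Z\omega=-d\Big(\sum_iP_i\theta_i\Big)+Z\omega.
\]
This proves {\it ii)} and the Jacobi identity over $\Omega$.

All the coefficients in (\ref{corchete}) are divisible by $f$, so $\pi$ vanishes over $M\setminus\Omega$. Since the Schouten bracket $[\pi,\pi]$ vanishes at every zero of $\pi$, we obtain {\it i)}.

Finally, $\pi$ is a sum of terms $\varphi\,(\partial/\partial p_i)\wedge Y$, where $\varphi\in C^\infty(M,\R)$ and $Y$ is either one of the $\xi_j$ or a linear vector field on $\R^{d+1}$. Linear and constant vector fields extend to $\RP^{d+1}$, and the constant ones vanish on the hyperplane at infinity. This proves {\it iii)}. \QED

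\subsection{Integrability}

If $C$ is a connected manifold immersed in $\Omega$, the degrees of the maps $u\circ\gamma$, with $\gamma:S^2\to C$, form a subgroup of $\Z$. We denote by $m(C)\geq0$ its generator. For $y\in\Omega$, we denote by $C_y$ the leaf of ${\cal F}_{|\Omega}$ through $y$.

\begin{proposition}\label{criterio}
Let $\pi$ and $\bar\pi$ be as in Proposition \ref{poisson}.
\begin{itemize}
\item[{\it i)}] Suppose that every zero of $t$ has a neighborhood $V$ in $M$ for which there is $c>0$ such that
\begin{equation}\label{cota}
y\in V\cap\Omega\ \mbox{ and }\ m(C_y)\neq0\quad\Longrightarrow\quad|s(y)|\geq c.
\end{equation}
Then $\pi$ and $\bar\pi$ are integrable.
\item[{\it ii)}] Let $V\subseteq M$ be open and let $y_\ast\in V$ satisfy $t(y_\ast)=0$, $g(y_\ast)\neq0$ and $u(y_\ast)\neq0$. Suppose that $y_\ast$ lies in the closure of a leaf $C$ of ${\cal F}_{|V\cap\Omega}$ with $m(C)\neq0$. Then no open subset of $(M\times\RP^{d+1},\bar\pi)$ which contains $V\times\{0\}$ is integrable.
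\end{itemize}
\end{proposition}

\pf Consider a sphere in a symplectic leaf over $\Omega$, and let $\gamma$ be its projection to $\Omega$. By Proposition \ref{poisson} and (\ref{omega}), its symplectic area is $\pm4\pi Z\deg(u\circ\gamma)$. The degree does not change when the sphere is deformed. Thus, from (\ref{variacion}),
\begin{equation}\label{monodromia}
{\cal N}_w=\Z\cdot4\pi\,m(C_y)\,(dZ)_w,
\end{equation}
for $w\in\{y\}\times\R^{d+1}$ and $y\in\Omega$. Every other point of $M\times\RP^{d+1}$ is a zero of $\bar\pi$, and its monodromy group is trivial.

{\it i)} By (\ref{s}), a point of $M$ at which $t>0$ also has a neighborhood satisfying (\ref{cota}). Hence every point of $M$ has one. Since $dZ(\partial/\partial z)=s$, it follows from (\ref{monodromia}) that
\[
|\nu(\partial/\partial z)|\geq4\pi c
\]
for every non-zero element $\nu$ of a monodromy group at a point over such a neighborhood. As $\partial/\partial z$ is continuous on $M\times\RP^{d+1}$, these elements cannot converge to a point of the zero section. Theorem \ref{CF} shows that $\bar\pi$, and therefore $\pi$, is integrable.

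{\it ii)} Let $O$ be an open set containing $V\times\{0\}$ and choose $y_j\in C$ converging to $y_\ast$. The set $C\times\{0\}$ lies in a single symplectic leaf of $O$, and $dZ=s\,dz$ along it. The area computation above, applied to the spheres in $C\times\{0\}$, shows that the non-zero covector $4\pi\,m(C)\,s(y_j)\,dz$ belongs to the monodromy group of $O$ at $(y_j,0)$. Since $s(y_j)\to0$, Theorem \ref{CF} implies that $O$ is not integrable. \QED

\begin{examples}
{\rm Take $M=\R^3$ with its coordinate vector fields, $g=1$ and $u(x)=x$.

{\bf 1.-} If $t=1$, we obtain an integrable polynomial Poisson structure on $\R^7$, although its monodromy groups over $\Omega$ are not trivial.

{\bf 2.-} If $t=|x-x_\ast|^2$, with $x_\ast\neq0$, then $\Omega=\R^3\setminus\{0,x_\ast\}$ and $m(\Omega)=1$. The resulting polynomial Poisson structure is not integrable.}
\end{examples}

\section{Turing machines and polynomial maps to the sphere}

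In this Section, we encode the machine ${\cal M}_k$ first by a $2$-complex, in the manner of \cite{Ma}, and then by polynomials. Let $\Sigma\subset\R^3$ be the boundary of the tetrahedron with vertices
\[
q_0=(1,1,1),\quad q_1=(1,-1,-1),\quad q_2=(-1,1,-1),\quad q_3=(-1,-1,1).
\]
Its distance to the origin is $1/\sqrt3$.

\begin{lemma}\label{complejo}
From $k$ one can compute a finite connected simplicial $2$-complex $K$ and a simplicial map $\kappa:K\to\Sigma$ such that ${\cal M}_k$ halts if and only if $\deg(\kappa\circ\gamma)\neq0$ for some map $\gamma:S^2\to K$.
\end{lemma}

\pf Let $K_0$ be the presentation complex of the group $\Gamma$ in Remark \ref{orden}. We form $K$ from $K_0$, a torus $T=S^1\times S^1$ and a cylinder $S^1\times[0,1]$, attaching one end of the cylinder to the loop $w_k$ in $K_0$ and the other one to the circle $\ell=S^1\times\{1\}$ in $T$. Triangulate $K$ so that $K_0$ and $T$ are subcomplexes, and choose a triangle $\delta$ of $T$. We define $\kappa$ by sending the vertices of $\delta$ to $q_1,q_2,q_3$ and all the other vertices to $q_0$. Only $\delta$ is mapped onto the face $q_1q_2q_3$. Therefore, the degree of $\kappa$ on a simplicial $2$-cycle is, up to sign, the coefficient of $\delta$ in that cycle.

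If ${\cal M}_k$ halts, $\ell$ bounds a singular disc in the union of $K_0$ and the cylinder. Cutting $T$ along $\ell$ and adding two copies of this disc, we get a sphere of degree $\pm1$.

Now, suppose that ${\cal M}_k$ does not halt. Then $w_k$ has infinite order and $\pi_1(K)$ is the amalgamated product $\Gamma\ast_\Z\Z^2$, into which $\Z^2=\pi_1(T)$ injects. Hence, in the universal cover $\tilde K$, the preimage of the open cylinder is a disjoint union of infinite strips and the preimage of $T$ is a disjoint union of planes.

A sphere in $K$ lifts to $\tilde K$, where its homology class is represented by a finite simplicial $2$-cycle. An edge in the interior of a strip belongs to exactly two triangles of $\tilde K$. Thus, the coefficient of the cycle is the same on all the coherently oriented triangles of the strip and, by finiteness, it is zero. An edge of a plane belongs to two triangles of that plane and, apart from these, only to triangles of strips. The same argument now shows that the cycle vanishes on each plane. Projecting to $K$, the coefficient of $\delta$ is zero. \QED

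\begin{definition}\label{adaptado}
A pair of continuous maps $g:\R^5\to\R$, $u:\R^5\to\R^3$ {\em encodes} ${\cal M}_k$ if there are a compact connected set $K$ and an open set $W$, with $0\in K\subset W$ and $\overline W\subset(-1,1)^5$, such that:
\begin{itemize}
\item[{\it i)}] $g>0$ on $K$, $g<0$ on $\partial W$ and $u$ has no zeros on $\overline W$.
\item[{\it ii)}] If ${\cal M}_k$ halts, then $\deg(u\circ\gamma)\neq0$ for some $\gamma:S^2\to K$.
\item[{\it iii)}] If ${\cal M}_k$ does not halt, then $\deg(u\circ\gamma)=0$ for all $\gamma:S^2\to W$.
\end{itemize}
\end{definition}

\begin{remark}\label{abierto}
{\rm If $(g,u)$ encodes ${\cal M}_k$, then so does every pair $(g',u')$ which is uniformly close enough to it on $[-1,1]^5$, with the same sets $K$ and $W$. Indeed, {\it i)} is an open condition, and the segment from $u$ to $u'$ is a homotopy of maps $\overline W\to\R^3\setminus\{0\}$.}
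\end{remark}

\begin{proposition}\label{polinomios}
From $k$ one can compute a pair $(g,u)$ of polynomial maps with integer coefficients which encodes ${\cal M}_k$.
\end{proposition}

\pf Embed the complex $K$ of Lemma \ref{complejo} linearly in $(-1,1)^5$ by placing its vertices at distinct rational points of the moment curve, one of them being $0$. Cut the cube $[-1,1]^5$ by finitely many rational hyperplanes in such a way that each simplex of $K$ is a union of cells, and pass to the barycentric subdivision. We obtain a rational triangulation of the cube in which $K$ is a full subcomplex, that is, a simplex with all its vertices in $K$ lies in $K$.

Let $\lambda$ and $u_0$ be the maps on the cube which are affine on each simplex, equal to $1$ and $\kappa$, respectively, at the vertices in $K$, and zero at the other vertices. Put
\[
g_0=2\lambda-1,\qquad W=\{\lambda>1/4\}.
\]
Since $\lambda$ vanishes on the boundary of the cube, $\overline W\subset(-1,1)^5$. Moreover, $g_0=1$ on $K$ and $g_0=-1/2$ on $\partial W$. Discarding the barycentric coordinates of the vertices outside $K$ and dividing the others by $\lambda$, we get a retraction $r:\overline W\to K$, and
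\[
u_0=\lambda\cdot(\kappa\circ r)\quad\mbox{on }\overline W.
\]
In particular, $|u_0|\geq1/(4\sqrt3)>1/8$ on $\overline W$ and, by Lemma \ref{complejo}, the pair $(g_0,u_0)$ satisfies the three conditions of Definition \ref{adaptado}. As in Remark \ref{abierto}, so does any pair within $1/10$ of it on the cube.

The maps $g_0$ and $u_0$ take rational values at rational points, and Lipschitz constants for them can be computed. Therefore, one can compute Bernstein polynomials with rational coefficients which approximate them within $1/10$. Multiplication by a positive integer clears the denominators and preserves the three conditions. \QED

\begin{lemma}\label{componente}
Suppose that $(g,u)$ encodes ${\cal M}_k$ and let $D$ be the connected component of $\{g|u|^2\neq0\}$ which contains $0$. Then $D\subseteq W$, the set $D_0=D\setminus\{0\}$ is connected, and $D_0$ contains a sphere $\gamma$ with $\deg(u\circ\gamma)\neq0$ if and only if ${\cal M}_k$ halts.
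\end{lemma}

\pf The function $g$ is positive on $D$, so $D$ does not meet $\partial W$. Hence $K\subset D\subseteq W$, and the last assertion holds with $D$ in place of $D_0$. As $D$ is open in $\R^5$, paths and $2$-spheres in $D$ can be moved off the origin by a small homotopy. \QED

\section{Undecidability of the integration problem}

In what follows, $(g,u)$ is the pair of Proposition \ref{polinomios}, the sets $D$ and $D_0$ are those of Lemma \ref{componente} and $e\geq1$ is an upper bound for the degrees of $g$ and $u$.

\subsection{Homogeneous Poisson structures}

\begin{theorem}\label{homog}
From $k$ one can compute a Poisson structure $\pi_k$ on $\R^{13}$, whose components are homogeneous polynomials of the same degree with integer coefficients, such that:
\begin{itemize}
\item[{\it i)}] If ${\cal M}_k$ does not halt, then $\pi_k$ is integrable.
\item[{\it ii)}] If ${\cal M}_k$ halts, then $\pi_k$ is integrable neither on a neighborhood of the origin nor on $\R^{13}\setminus\{0\}$.
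\end{itemize}
Consequently, no algorithm decides whether a polynomial Poisson structure on $\R^{13}$ with integer coefficients is integrable, or whether it is integrable near the origin.
\end{theorem}

\pf Take $M=\R^6$, with coordinates $X=(x_0,x)\in\R\times\R^5$, and let the $\xi_i$ be the six coordinate vector fields. Consider the homogeneous polynomials
\[
t=|x|^2,\qquad G=x_0^{e+5}\,g(x/x_0),\qquad U=x_0^e\,u(x/x_0),
\]
and let $\pi_k$ be the Poisson structure on $\R^6\times\R^7$ associated with $(t,G,U)$. The function $f=tG|U|^2$ has degree $3e+7$. Thus, $f^2$ has degree $6e+14$, the functions $a_i$ and $b_i$ have degree $6e+13$, and $c_{ij}$ has degree
\[
(3e+7)+8+(3e-2)=6e+13.
\]
By (\ref{corchete}), all the components of $\pi_k$ are homogeneous of degree $6e+14$.

The leaves of ${\cal F}_{|\Omega}$ are the components of $\Omega$, and $\Omega$ does not meet $\{x_0=0\}$. Two of these components are the cones
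\[
C^\pm=\{(x_0,x)\;:\;\pm x_0>0,\ x/x_0\in D_0\}.
\]
On each of them, $U/|U|$ agrees, up to a constant sign, with the pull-back of $u/|u|$. By Lemma \ref{componente}, $m(C^\pm)\neq0$ if and only if ${\cal M}_k$ halts.

{\it i)} Suppose that ${\cal M}_k$ does not halt, and let $X\in\Omega$ satisfy $m(C_X)\neq0$. Then $X\notin C^+\cup C^-$. Since $D$ contains a ball about the origin, $t(X)\geq c_1|X|^2$, for a constant $c_1>0$ independent of $X$. On the other hand, $|G|^3|U|^3\leq c_2|X|^{6e+15}$ on $\R^6$, for some $c_2>0$. Therefore,
\[
|s(X)|\geq(c_1/c_2)\,|X|^{-6e-13}.
\]
So (\ref{cota}) holds for every bounded set $V$, and $\pi_k$ is integrable by Proposition \ref{criterio}.

{\it ii)} Suppose that ${\cal M}_k$ halts. For $\epsilon>0$, put $V=\{X:x_0>0,\ |X|<\epsilon\}$. The set $C^+\cap V$ is a component of $V\cap\Omega$ and, by radial scaling, its inclusion in $C^+$ is a homotopy equivalence. Thus, $m(C^+\cap V)\neq0$. The point $y_\ast=(\epsilon/2,0)$ lies in the closure of $C^+\cap V$, and $t(y_\ast)=0$, $G(y_\ast)\neq0$, $U(y_\ast)\neq0$. By Proposition \ref{criterio}, no open set containing $V\times\{0\}$ is integrable. This applies to $\R^{13}\setminus\{0\}$ and, for $\epsilon$ small, to any given neighborhood of the origin.

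The last assertion follows from the unsolvability of the halting problem. \QED

\begin{remark}
{\rm {\it i)} By (\ref{monodromia}), every monodromy group of $\pi_k$ is discrete. It is the uniformity in Theorem \ref{CF} which cannot be decided for these structures.

{\it ii)} The set of machines which do not halt is not recursively enumerable. Hence, neither is the set of integrable polynomial Poisson structures on $\R^{13}$ with integer coefficients. In other words, no system of finite, mechanically verifiable certificates can establish integrability in all the cases in which it holds.

{\it iii)} Let ${\cal M}_k$ be a machine which searches for a contradiction in ZFC. If ZFC is consistent then $\pi_k$ is integrable but, by G\"odel's second incompleteness theorem, this cannot be proved in ZFC.}
\end{remark}

\subsection{Poisson structures of bounded degree}

To bound the degree, we regard the coefficients of $g$ and $u$ as new variables. The two maps then become linear functions, and translations act linearly on the new variables.

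\begin{theorem}\label{grado}
From $k$ one can compute an integer $n$ and a polynomial Poisson structure on $\R^n$, of degree at most $17$ and with integer coefficients, which is integrable if and only if ${\cal M}_k$ does not halt.
\end{theorem}

\pf Let ${\cal P}$ be the vector space of the pairs $v=(g',u')$ of polynomial maps $g':\R^5\to\R$ and $u':\R^5\to\R^3$ of degree at most $e$, with the coefficients as Euclidean coordinates. The group $\R^5$ acts freely on $M=\R^5\times{\cal P}$ by
\[
a\cdot(x,v)=\big(x+a,\,v(\,\cdot+a)\big).
\]
Let $\xi_1,\ldots,\xi_5$ be the infinitesimal generators. They are affine vector fields with integer coefficients, so they do not raise the degree of a polynomial. We put $v_\ast=(g,u)$ and
\[
t(x,v)=|x|^2+|v-v_\ast|^2,\qquad G(x,v)=g'(0),\qquad U(x,v)=u'(0).
\]
Let $\pi$ be the Poisson structure on $M\times\R^6$ associated with $(t,G,U)$. The maps $G$ and $U$ are linear and $f$ has degree $5$. Thus, $a_i$ and $b_i$ have degree at most $10$, and $c_{ij}$ has degree at most $5+8+3=16$. It follows that $\pi$ has degree at most $17$.

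Each leaf of ${\cal F}$ is the orbit of a unique point $(0,v)$. If we parametrize it by $a\in\R^5$, the restrictions of $G$ and $U$ to it are $g'(a)$ and $u'(a)$. The only zero of $t$ is $y_\ast=(0,v_\ast)$.

Suppose that ${\cal M}_k$ does not halt. A point $y\in\Omega$ close to $y_\ast$ has the form $a\cdot(0,v)$, with $v$ close to $v_\ast$ and $a$ close to $0$. By Remark \ref{abierto}, the pair $v=(g',u')$ encodes ${\cal M}_k$ with the same set $W$. In addition, $a\in W$ and $g'(a)>0$. The function $g'$ is then positive on the connected set $C_y$, which therefore lies in $W$. Hence $m(C_y)=0$ for all $y\in\Omega$ near $y_\ast$, and $\pi$ is integrable by Proposition \ref{criterio}.

If ${\cal M}_k$ halts, the subset $D_0$ of the orbit of $y_\ast$ is a leaf of ${\cal F}_{|\Omega}$ with $m(D_0)\neq0$, and $y_\ast$ lies in its closure. Proposition \ref{criterio}, with $V=M$, shows that $\pi$ is not integrable. \QED

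\subsection{Poisson structures on a closed manifold}

\begin{theorem}\label{cerrada}
From $k$ one can compute a real algebraic Poisson structure on $\T^5\times\RP^6$ which is integrable if and only if ${\cal M}_k$ does not halt. On $\T^5\times\R^6$, its components are polynomials with integer coefficients in the sines and cosines of the angles and in the affine coordinates.
\end{theorem}

\pf Take $M=\T^5$, with angles $\vartheta_i$ and $\xi_i=\partial/\partial\vartheta_i$. Put
\[
\Phi(\vartheta)=(\sin\vartheta_1,\ldots,\sin\vartheta_5),\qquad t=\sum_i(1-\cos\vartheta_i),
\]
and let $\bar\pi$ be the Poisson structure on $\T^5\times\RP^6$ associated with $(t,g\circ\Phi,u\circ\Phi)$. It is algebraic, since so are the extensions to $\RP^6$ of linear and constant vector fields.

The only zero of $t$ is $\vartheta=0$. The map $\Phi$ is a diffeomorphism from $(-\pi/2,\pi/2)^5$ onto $(-1,1)^5$, and the latter contains $\overline D$. Thus, the copy $C$ of $D_0$ in $(-\pi/2,\pi/2)^5$ is a component of $\Omega$ which contains a punctured neighborhood of $0$. By Lemma \ref{componente}, $m(C)\neq0$ if and only if ${\cal M}_k$ halts. The result follows from the two parts of Proposition \ref{criterio}. \QED

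\subsection{Lie algebroids and Jacobi structures}

The Poisson structure $\pi_k$ of Theorem \ref{homog} is linear on the fibers of $\R^6\times\R^7\to\R^6$. The anchor and the structure functions of the corresponding Lie algebroid are the polynomials which appear in (\ref{corchete}). Thus, from Section \ref{otros}, we obtain

\begin{corollary}\label{algebroide}
No algorithm decides whether a Lie algebroid structure on the trivial bundle of rank $7$ over $\R^6$, whose anchor and structure functions are polynomials with integer coefficients, is integrable by a Lie groupoid.
\end{corollary}

The homogeneity of $\pi_k$ has the following consequence.

\begin{corollary}\label{jacobi}
No algorithm decides whether a Jacobi structure on $S^{12}\subset\R^{13}$, given by polynomials with integer coefficients, is integrable by a contact groupoid.
\end{corollary}

\pf Let $\Delta$ be the Euler vector field of $\R^{13}$, let $\rho$ be the distance to the origin and put $N=6e+12$. Then ${\cal L}_\Delta\pi_k=N\pi_k$. Identify $\R^{13}\setminus\{0\}$ with $S^{12}\times\R$ by means of the radial projection and the function $\tau=-N\log\rho$. We have $\partial/\partial\tau=-\Delta/N$ and ${\cal L}_{\partial/\partial\tau}\pi_k=-\pi_k$. Hence $\pi_k$ is, on $\R^{13}\setminus\{0\}$, the Poissonization of a Jacobi structure $(\Lambda_k,E_k)$ on $S^{12}$.

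If $Y_k$ is the polynomial vector field obtained by contracting $\pi_k$ with $\rho\,d\rho$, then (\ref{poissonizacion}) gives
\[
E_k=-NY_k,\qquad\Lambda_k=\pi_k-\Delta\wedge Y_k
\]
along the sphere. These expressions have integer coefficients and can be computed from $k$. By Theorems \ref{CZ} and \ref{homog}, $(S^{12},\Lambda_k,E_k)$ is the base of a contact groupoid if and only if ${\cal M}_k$ does not halt. \QED

\begin{remark}
{\rm We do not claim that the dimension $13$ or the degree $17$ is optimal. In particular, our arguments do not determine whether integrability is decidable for quadratic Poisson structures.}
\end{remark}

\end{document}
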